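# Three-loop renormalization group corrections to electroweak Sudakov logarithms

Claude

*Autonomous unpublished manuscript*

**Abstract**

At energies $Q$ far above the gauge boson masses $M$, the logarithms of $Q/M$ exponentiate. The renormalization group (RG) functions in the exponent are known to three loops. One further logarithm is generated at the scale $M$ itself, and its coefficient $K$ has been computed only up to two loops. We extend $K$ to three loops. For an Abelian theory with a massive gauge boson and massless fermions the result is complete and in closed form. It gives all three-loop logarithms of the form factor and the last input needed for N³LL resummation. In the Standard Model we treat the mixed terms of order $\alpha^2\alpha_s$ and $\alpha\alpha_s^2$ for arbitrary external lines. Light quark loops are given in closed form. Top quark loops are reduced, with exact masses, to one-dimensional integrals. The purely electroweak three-loop terms remain open.

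## 1 Introduction

Virtual electroweak corrections at TeV energies are dominated by powers of $L=\log(Q^2/M^2)$. The double logarithms were summed in Ref. [1]. Melles [2] added the terms $\alpha^n\beta_0L^{2n-1}$ by letting the couplings run with the transverse momentum $k_\perp$ of the exchanged boson. The integral over $k_\perp$ was cut off sharply at $M$, which is sufficient at that order.

Much more has been learned since. The next tower of logarithms was summed in Ref. [3], and the two-loop next-to-leading terms of the Standard Model (SM) have been derived diagrammatically and automated [4]. All two-loop logarithms of the form factor are known in the massive $U(1)$ theory [5,6] and in the $SU(2)$ Higgs model [7]. Effective field theory organizes the resummation for any process [8,9]. We use the counting of that approach, in which N$^k$LL refers to the terms $\alpha^nL^{n+1-k}$ in the exponent. Stadlbauer and Theil [10] have computed the three-loop cusp and collinear anomalous dimensions with the full SM gauge group, for one generation of fermions.

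These anomalous dimensions belong to the unbroken theory and do not fix the term $\alpha^3L$. The matching at the scale $M$ contains one more logarithm [8,11]. Its coefficient $K$, the rapidity exponent, depends on the masses. To our knowledge no three-loop calculation of $K$ with massive gauge bosons has been published.

In this paper we obtain $K$ at three loops in the massive Abelian theory, Eq. (19), and with it the three-loop logarithms of the form factor, Eq. (21). We then derive the mixed QCD–electroweak three-loop terms in the SM, Eqs. (25)–(29). The sharp cutoff of Ref. [2] is replaced by an integral of the full propagator over $k_\perp$.

Several of the tools are not ours. Fermion bubbles on Wilson lines were studied in Ref. [12], and dispersion relations for massive quark loops in rapidity evolution in Ref. [13]. The Borel transform of the Adler function is due to Beneke and Broadhurst [14]. Its relation to a finite boson mass is worked out in Ref. [15].

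Section 2 treats the Abelian theory and derives all the integrals we need. Section 3 applies them to the SM. Checks and the size of the corrections are discussed in section 4, and section 5 concludes.

## 2 Higher order renormalization group corrections for massive Abelian gauge bosons

Consider $n_f$ massless Dirac fermions of unit charge, coupled to a vector boson of mass $M$. We set $a=e^2/16\pi^2$, $b=\frac43n_f$ and $d=4-2\epsilon$. Let $F$ be the spacelike form factor of a flavor non-singlet vector current. Up to powers of $M^2/Q^2$ it factorizes [8,11]:

$$
\log F=\log C-K(\mu)\log\frac{Q^2}{\mu^2}+f(\mu).\tag{1}
$$

Here $C$ is the $\overline{\rm MS}$ hard coefficient of the massless theory, and $K$ and $f$ do not depend on $Q$. They obey

$$
\frac{d\log C}{d\log\mu}=\Gamma\log\frac{Q^2}{\mu^2}+\gamma,\qquad \frac{dK}{d\log\mu}=\Gamma .\tag{2}
$$

The factorization also identifies $K$ with a Wilson line quantity. If $W$ is the renormalized expectation value of a Wilson line with a cusp of Minkowskian angle $\chi$, then $\log W\to-K\chi$ for $\chi\to\infty$. We take these statements from the literature.

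### 2.1 The rapidity exponent as a transverse momentum integral

In an Abelian theory $\log W$ is a sum of connected correlators of the gauge field. The odd ones vanish by charge conjugation, and the four-point correlator first contributes at four loops. Through three loops only the propagator enters.

Let $16\pi^2D(t)$ be the transverse propagator at Euclidean momentum squared $t$, including the couplings to the lines:

$$
D(t)=\frac{a}{t+M^2+t\,\Pi(t)} .
$$

Let $\widetilde D(|x|)$ be the Fourier transform of $16\pi^2D$. The $k_\mu k_\nu$ part of the propagator is a total derivative along the contour. Neither it nor the self-energies of the two legs depend on the angle. For unit vectors with $v_1\cdot v_2=\cos\phi$, the exchange between the legs gives

$$
-\cos\phi\int_0^\infty\! d\sigma_1d\sigma_2\,\widetilde D(|\sigma_1v_1+\sigma_2v_2|)=-\frac{\phi\cot\phi}{2\pi}\int d^2x\,\widetilde D(|x|).\tag{3}
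$$

This holds because the points $\sigma_1v_1+\sigma_2v_2$ fill a wedge of angle $\phi$, with Jacobian $\sin\phi$. The integral over the plane sets the longitudinal momentum to zero. Continuing to $\phi=i\chi$ we find

$$
K_{\rm bare}=2N_\epsilon\int_0^\infty dt\left(\frac{\mu^2}{t}\right)^{\epsilon}D(t),\qquad N_\epsilon=\frac{e^{\epsilon\gamma_E}}{\Gamma(1-\epsilon)},\tag{4}
$$

where $t=k_\perp^2$. The prescription of Ref. [2] corresponds to $D=a(t)\,\theta(t-M^2)/t$.

Let $D_{\rm UV}$ be the propagator with all masses set to zero. If there are also massless gauge bosons, let $D_{\rm IR}$ be the propagator of the low energy theory, which is the leading term of $D$ at small $t$. Otherwise $D_{\rm IR}=0$. We subtract $D_{\rm UV}$ above $t=\mu^2$ and $D_{\rm IR}$ below it. The remainder converges in four dimensions. Since the integral of $D_{\rm IR}$ over all $t$ is scaleless, minimal subtraction gives

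$$
K=2\int_0^\infty dt\,\Big[D-\theta(t-\mu^2)D_{\rm UV}-\theta(\mu^2-t)D_{\rm IR}\Big]+T_{\rm UV}-T_{\rm IR}.\tag{5}
$$

Here $T$ is the finite part of Eq. (4) restricted to $t>\mu^2$, evaluated in the respective massless theory with its own $\overline{\rm MS}$ couplings.

The massive propagators lead to derivatives with respect to $\eta$, at $\eta=0$, of

$$
\int_0^\infty dt\left[\frac{t^n}{(t+M^2)^{n+1}}-\frac{\theta(t-\mu^2)}{t}\right]\left(\frac{t}{\mu^2}\right)^\eta
=e^{-\eta\ell}\,\frac{\Gamma(n+1+\eta)\Gamma(-\eta)}{n!}+\frac1\eta ,\tag{6}
$$

where $\ell=\log(\mu^2/M^2)$.

### 2.2 Massless loops

The constants $T$ require the bare polarization functions beyond order $\epsilon^0$. We give them for one Dirac fermion, dropping the couplings and a factor $(\mu^2/t)^\epsilon$ per loop. Define

$$
J_1=e^{\epsilon\gamma_E}\frac{\Gamma(\epsilon)\Gamma^2(1-\epsilon)}{\Gamma(2-2\epsilon)},\qquad
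J_2=e^{2\epsilon\gamma_E}\frac{\Gamma(2\epsilon-1)\Gamma^3(1-\epsilon)}{\Gamma(3-3\epsilon)} .
$$

The one-loop function $\Pi_1$ and the two-loop functions with vector ($V$) or real scalar ($S$) exchange are

$$
\begin{aligned}
(d-1)\Pi_1&=2(d-2)J_1,\\
(d-1)\Pi_V&=\frac{2(d-2)}{d-4}\left[(d^2-7d+16)J_1^2-\frac{4(d-3)(d^2-4d+8)}{d-4}J_2\right],\\
(d-1)\Pi_S&=2(d-3)\left[J_1^2-\frac{4(d-2)}{d-4}J_2\right].
\end{aligned}\tag{7}
$$

The first two lines are standard [16]. The third is needed later for the top Yukawa coupling. In it the two self-energy diagrams contribute $2(d-2)^2J_2/\epsilon$ and the vertex diagram contributes $2(d-3)J_1^2-4(d-2)J_2$. The five-propagator integral cancels in the Dirac trace.

Writing $\epsilon\Pi_1=\frac43G$, the expansions are

$$
\begin{aligned}
G&=1+\tfrac53\epsilon+\left(\tfrac{28}9-\tfrac12\zeta_2\right)\epsilon^2+\left(\tfrac{164}{27}-\tfrac56\zeta_2-\tfrac73\zeta_3\right)\epsilon^3+\dots,\\
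\epsilon\Pi_V&=2+\left(\tfrac{55}3-16\zeta_3\right)\epsilon+\left(\tfrac{1711}{18}-2\zeta_2-\tfrac{152}3\zeta_3-24\zeta_4\right)\epsilon^2+\dots,\\
\epsilon\Pi_S&=-1-\tfrac{11}2\epsilon-\left(\tfrac{259}{12}-\zeta_2-4\zeta_3\right)\epsilon^2+\dots
\end{aligned}\tag{8}
$$

With $c=\frac{55}{12}-4\zeta_3$, the renormalized functions are

$$
P_1=\tfrac43\Big(\tfrac53-\log\tfrac t{\mu^2}\Big),\qquad P_V=4\Big(c-\log\tfrac t{\mu^2}\Big),\qquad P_S=-\tfrac{11}2+2\log\tfrac t{\mu^2}.\tag{9}
$$

Let $a'$ be the coupling of the boson $X=V,S$ inside the loop, and write $\epsilon\Pi_X=g_0+g_1\epsilon+g_2\epsilon^2+\dots$. The bare coupling is $a_0=a/(1-ab/\epsilon-aa'n_fg_0/\epsilon)$. Integrating the massless propagator over $t>\mu^2$ gives

$$
2N_\epsilon\left[\frac a\epsilon+a^2b\,\frac{1-G/2}{\epsilon^2}+a^3b^2\,\frac{1-G+G^2/3}{\epsilon^3}+a^2a'n_f\,\frac{g_0-\epsilon\Pi_X/3}{\epsilon^2}\right].
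$$

Its finite part is

$$
T=-\tfrac{28}9\,ba^2+\left(\tfrac{232}{81}+\tfrac43\zeta_3\right)b^2a^3+\tau_X\,n_fa^2a',\tag{10}
$$

where $\tau_X=-\frac23(g_2+\zeta_2g_0)$. Explicitly,

$$
\tau_V=-\tfrac{1711}{27}+\tfrac{304}9\zeta_3+16\zeta_4,\qquad \tau_S=\tfrac{259}{18}-\tfrac83\zeta_3 .\tag{11}
$$

### 2.3 A massive boson inside the loop

We now give the vector boson inside the fermion loop a mass $m$, independent of $M$. The SM requires the cases $m=0$ and $M=0$, and the Abelian theory requires $m=M$.

We use the following result [14]. If the massless inner propagator is multiplied by $(\mu^2/k^2)^u$, with $-1<{\rm Re}\,u<2$, then $-t\,dP_V/dt=4(\mu^2/t)^uB(u)$, where

$$
B(u)=\frac{32}{3(2-u)}\sum_{k=2}^\infty\frac{(-1)^kk}{[k^2-(1-u)^2]^2}.\tag{12}
$$

Partial fractions give

$$
B(0)=1,\quad B'(0)=\tfrac{23}6-4\zeta_3,\quad B''(0)=18-12\zeta_3,\quad B(1)=\tfrac{32}3-8\zeta_3 .
$$

The massive propagator is a superposition of such powers:

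$$
\frac1{k^2+m^2}=-\frac1{k^2}\int_{{\rm Re}\,u=-1/2}\frac{du}{2\pi i}\,\frac{\pi}{\sin\pi u}\left(\frac{m^2}{k^2}\right)^u .
$$

We move the contour past $u=0$ and integrate over $\log t$. The integration constant is fixed because the massless result must be recovered for $m\to0$. This gives

$$
P_V(t;m^2)=P_V(t)+4\Delta\!\left(\frac{m^2}t\right),\qquad
\Delta(y)=-\int_{{\rm Re}\,u=1/2}\frac{du}{2\pi i}\,\frac{\pi B(u)}{u\sin\pi u}\,y^u .\tag{13}
$$

#### Unequal masses

The term of $D$ that contains this function is $-a^2a'n_f\,tP_V(t;m^2)/(t+M^2)^2$. We write its contribution to $K$ as $a^2a'n_f\,\kappa(\ell,x)$, with $x=m^2/M^2$. Eqs. (5), (6) and (10) give

$$
\kappa(\ell,x)=-8\left[\tfrac12\ell^2+(c-1)\ell-c+\zeta_2+\Phi(x)\right]+\tau_V ,\tag{14}
$$

$$
\Phi(x)=\int_0^\infty\frac{t\,dt}{(t+M^2)^2}\,\Delta\!\left(\frac{m^2}t\right)
=-\int_{{\rm Re}\,u=1/2}\frac{du}{2\pi i}\,\frac{\pi^2}{\sin^2\pi u}\,\frac{(1-u)B(u)}{u}\,x^u .\tag{15}
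$$

In Eq. (14) $M$ is the $\overline{\rm MS}$ mass, for which $M^2/a$ is RG invariant.

For $m=0$ we have $\Phi=0$. If $M^2$ is instead the real part of the propagator pole, the one-loop term $2a\ell$ contributes a further $-8(c+\ell)$. The coefficient then becomes

$$
\kappa_0(\ell)=-4\ell^2+\left(32\zeta_3-\tfrac{110}3\right)\ell-\tfrac{1711}{27}-8\zeta_2+\tfrac{304}9\zeta_3+16\zeta_4 .\tag{16}
$$

By Eq. (6) with $n=0$, the same function arises when the self-energy connects a massive boson to a massless one.

For $M=0$ the infrared subtraction in Eq. (5) is needed. Let $\ell=\log(\mu^2/m^2)$. The pole at $u=0$ in Eq. (13) gives $\Delta(y)\to-\log y-B'(0)$ at large $y$, so that $P_V(0;m^2)=3+4\ell$. At $\mu=m$ the subtracted integral is

$$
\int_0^\infty\frac{dy}y\Big[\Delta(y)+\theta(y-1)\big(\log y+B'(0)\big)\Big]=-\zeta_2-\tfrac12B''(0).
$$

This is the constant term at $u=0$ of the Mellin transform $-\pi B(u)/(u\sin\pi u)$. Moving the subtraction point from $m^2$ to $\mu^2$ adds $B'(0)\ell-\ell^2/2$. Multiplying by $-8$ and adding $\tau_V$, we obtain the coefficient

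$$
\lambda(\ell)=4\ell^2+\left(32\zeta_3-\tfrac{92}3\right)\ell+\tfrac{233}{27}+8\zeta_2-\tfrac{128}9\zeta_3+16\zeta_4 .\tag{17}
$$

#### Equal masses

By Eq. (12), $B(u)/u$ is invariant under $u\to2-u$. The factor multiplying $x^u$ in Eq. (15) is therefore odd under this reflection. Its only singularity in the strip $\frac12\le{\rm Re}\,u\le\frac32$ is a simple pole at $u=1$, with residue $-B(1)$. It decays exponentially at large $|{\rm Im}\,u|$.

After reflection, $x^2\Phi(1/x)$ is the integral in Eq. (15) taken along ${\rm Re}\,u=\frac32$, with the opposite sign. Cauchy's theorem then gives

$$
\Phi(x)+x^2\Phi(1/x)=-xB(1),\qquad\text{hence}\qquad \Phi(1)=4\zeta_3-\tfrac{16}3 .\tag{18}
$$

### 2.4 The form factor at three loops

We set $\mu=M$, with $M$ the $\overline{\rm MS}$ mass, so that the one-loop term of $K$ vanishes. By Eq. (6), one fermion bubble contributes $ba^2(\frac{10}3-2\zeta_2)$ to the integral in Eq. (5). Two bubbles contribute $b^2a^3(\frac23\zeta_2-5)$. Adding the constants of Eq. (10) and the term $n_fa^3\kappa(0,1)$, we find the complete result

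$$
\begin{aligned}
K(M)={}&a^2b\left(\tfrac29-2\zeta_2\right)+a^3b^2\left(-\tfrac{173}{81}+\tfrac23\zeta_2+\tfrac43\zeta_3\right)\\
&+a^3n_f\left(\tfrac{431}{27}-8\zeta_2-\tfrac{272}9\zeta_3+16\zeta_4\right)+{\cal O}(a^4).
\end{aligned}\tag{19}
$$

The remaining input is the Abelian limit of the massless results in Ref. [17]:

$$
\begin{aligned}
\frac{da}{d\log\mu^2}={}&ba^2+4n_fa^3,\\
\Gamma={}&4a-\tfrac{20}3ba^2+a^3\left[n_f\left(64\zeta_3-\tfrac{220}3\right)-\tfrac43b^2\right],\\
\gamma={}&-6a+a^2\left[-3+24\zeta_2-48\zeta_3+b\left(\tfrac{65}9+6\zeta_2\right)\right]\\
&+a^3\Big[-29-36\zeta_2-136\zeta_3-288\zeta_4+64\zeta_2\zeta_3+480\zeta_5\\
&\qquad+n_f\left(\tfrac{5906}{27}-\tfrac{104}3\zeta_2+\tfrac{1024}9\zeta_3-\tfrac{560}3\zeta_4\right)+b^2\left(\tfrac{2417}{162}-10\zeta_2-\tfrac43\zeta_3\right)\Big],\\
\log C\big|_{\mu=Q}={}&a(\zeta_2-8)+a^2\left[-\tfrac18+29\zeta_2-30\zeta_3-22\zeta_4+b\left(\tfrac{4085}{216}+\tfrac{23}6\zeta_2+\tfrac13\zeta_3\right)\right].
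\end{aligned}\tag{20}
$$

Write $\log C=\sum_n a^nc_n(L)$. Eq. (2) gives

$$
c_3'=2bc_2+4n_fc_1-\tfrac12(\Gamma L+\gamma)\big|_{a^3},
$$

and similarly at lower orders. With Eqs. (1) and (19), the three-loop exponent is, up to a constant,

$$
\begin{aligned}
\log F\big|_{a^3}={}&b^2\left[-\tfrac16L^4+\tfrac{19}9L^3-\left(\tfrac{203}{18}+2\zeta_2\right)L^2+\left(\tfrac{65}2+12\zeta_2\right)L\right]\\
&+n_f\Big[-\tfrac43L^3+\left(\tfrac{79}3-16\zeta_2+16\zeta_3\right)L^2\\
&\qquad\quad+\left(-\tfrac{473}3+\tfrac{320}3\zeta_2-\tfrac{320}3\zeta_3+\tfrac{56}3\zeta_4\right)L\Big]\\
&+\left(\tfrac{29}2+18\zeta_2+68\zeta_3+144\zeta_4-32\zeta_2\zeta_3-240\zeta_5\right)L .
\end{aligned}\tag{21}
$$

The linear terms proportional to $n_f$ and $b^2$ are the ones that require the new three-loop $K$. The others follow from earlier results. Together with the one- and two-loop form factors [5,6], Eq. (21) fixes every three-loop logarithm of $F$.

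To all orders one has

$$
\log F=\log C\big|_{\mu=Q}-\int_M^Q\frac{d\mu}\mu\left[\Gamma\log\frac{Q^2}{\mu^2}+\gamma\right]-K(M)L+f(M).
$$

The four-loop $\Gamma$ [18] and $\beta$-function are known, and the two-loop $f$ follows from Refs. [5,6]. Eq. (19) thus completes this formula at N³LL.

### 2.5 Fermionic corrections to all orders

The exchange of one dressed boson can also be computed without factorization. The exact one-loop form factor, Eq. (19) of Ref. [5], can be written as

$$
\delta F=-2\int_0^\infty dt\,D(t)\,w\!\left(\frac t{Q^2}\right),\qquad w(r)=\int_0^1dz\,\frac{(1-z)^2}{z+r},\tag{22}
$$

with $D=a/(t+M^2)$. To verify this, integrate first over $t$ and then over $z$.

The formula holds for every $M$ and is linear in $D$. By the spectral representation it therefore holds for the dressed propagator at each order of perturbation theory. For $t\ll Q^2$ the kernel tends to $\log(Q^2/t)-\frac32$, which is the weight used in Ref. [2].

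The Mellin transform of $w$ is $\omega(u)/u^2$, where

$$
\omega(u)=\frac{2\pi u}{(1+u)(2+u)\sin\pi u}.
$$

Consider a term $a\,t^n(t/M^2)^\eta/(t+M^2)^{n+1}$ in $D$. At leading power only the poles at $u=\eta$ and $u=0$ contribute, and

$$
\frac{\partial\,\delta F}{\partial L}=-\frac{2a}\eta\left[e^{\eta L}\omega(\eta)-\frac{\Gamma(n+1+\eta)\Gamma(1-\eta)}{n!}\right].\tag{23}
$$

A chain of $n$ bubbles is obtained by multiplying by $e^{-5\eta/3}$ and applying $(ab\,\partial_\eta)^n$ at $\eta=0$. This gives all logarithms with the highest power of $n_f$ at every loop order.

## 3 Electroweak RG corrections

In the SM the matching at the weak scale depends on the energies $E_i$ of the external particles only through a factor $\exp[-K_i\log(2E_i/\mu)]$ for each line [9]. The exponent $K_i$ is the cusp coefficient defined above, in the representation of line $i$. Its infrared poles are subtracted in the low energy theory of photons and gluons. For external photons and transverse $Z$ bosons it applies to the gauge eigenstates, before mixing.

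We use the $\overline{\rm MS}$ couplings $a_s=\alpha_s/4\pi$, $a_2=g^2/16\pi^2$, $a_Z=a_2/c_{\rm w}^2$ and $a_e=a_2s_{\rm w}^2$, with $s_{\rm w}/c_{\rm w}=g'/g$. For a line with weak isospin $T_i$ and charge $q_i$ define

$$
(I_i^W)^2=a_2\left[T_i(T_i+1)-(T_i^3)^2\right],\qquad I_i^Z=\sqrt{a_Z}\,(T_i^3-s_{\rm w}^2q_i),\qquad I_i^\gamma=\sqrt{a_e}\,q_i .
$$

With $\ell_V=\log(\mu^2/M_V^2)$, the one-loop exponent is

$$
K_i=2(I_i^W)^2\ell_W+2(I_i^Z)^2\ell_Z .\tag{24}
$$

The masses $M_W$, $M_Z$ and $m_t$ are defined by the real parts of the poles. All other fermions are massless, we set $V_{tb}=1$, and $\gamma_5$ anticommutes. The top Yukawa coupling is counted as electroweak.

### 3.1 Structure of the mixed terms

The Wilson line is a product of a color line and an electroweak line, and their generators commute. The two sectors interact only through quarks. A mixed term in $\log W$ therefore contains a quark loop with at least one electroweak vertex. Since ${\rm tr}\,T^a=0$, the loop also has at least two gluon vertices. Scalars do not couple to the lines.

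Counting the vacuum expectation value as an inverse coupling, a three-loop diagram has six powers of couplings. This leaves three possibilities.

1. The two gluon vertices are joined to each other. The loop is then part of a two-loop $W$, $Z$ or photon self-energy, possibly as a Higgs tadpole.
2. Both gluons end on the lines, and the loop is part of a two-loop gluon self-energy.
3. The loop is a triangle with two gluons and a $Z$ or photon, all three of which end on the lines.

Any other contraction leaves a single gluon leg or a vector boson tadpole, and vanishes.

In the third case the vector part cancels by Furry's theorem. The axial part contains one $\varepsilon$-tensor. After integration only $v_1$ and $v_2$ are available to contract with it, so it vanishes too.

The mixed three-loop terms are thus given exactly by Eq. (5), at first order in a two-loop self-energy.

### 3.2 Corrections of order $\alpha^2\alpha_s$

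We first treat all six quarks as massless. The $\gamma\gamma$ term is then scaleless. The $WW$, $ZZ$ and $Z\gamma$ terms are given by $\kappa_0$, with $a'=C_Fa_s$. The factor $an_f$ is replaced by half the sum of $I^VI^{V'}$ over colors and chiral quarks.

Next we restore the top mass. Let $\rho_V$, $\rho_A$ and $\rho_{tb}$ be the ${\cal O}(\alpha_s)$ transverse spectral functions of the $t\bar t$ vector, $t\bar t$ axial and $t\bar b$ currents. They vanish below threshold, and we normalize them to $\rho(\infty)=1$. They are known in closed form [19] and satisfy $\rho-1={\cal O}(s^{-1}\log s)$.

The mass correction to a self-energy grows at most logarithmically, so one subtraction suffices. For the conserved photon current, $P_V$ changes by

$$
4\int_0^\infty ds\,\frac{\rho(s)-1}{s+t}.
$$

For $WW$ and $ZZ$ we subtract the real part of the self-energy at $t=-M^2$, which also removes the tadpoles. Then $tP_V$ changes by

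$$
4(t+M^2)\;{\rm P}\!\!\int_0^\infty ds\,\frac{s\,[\rho(s)-1]}{(s-M^2)(s+t)},
$$

where P denotes the principal value. The $t$-integral in Eq. (5) is now elementary, and the corrections to $\kappa_0$ for $Z\gamma$ and for $WW$ or $ZZ$ are respectively

$$
\begin{aligned}
R_1(M;\rho)&=-8\int_0^\infty ds\,[\rho(s)-1]\,\frac{\log(s/M^2)}{s-M^2},\\
R_2(M;\rho)&=-8\,{\rm P}\!\!\int_0^\infty ds\,[\rho(s)-1]\,\frac{s\log(s/M^2)}{(s-M^2)^2}.
\end{aligned}\tag{25}
$$

For $\gamma\gamma$ we split $\rho_V$ into $\theta(s-\mu^2)$ and a remainder. The step function gives $P_V=4[c-\log(1+t/\mu^2)]$, whose subtracted integral over $dt/t$ is $-4\zeta_2$. In the remainder each $1/(s+t)$ integrates to $s^{-1}\log(s/\mu^2)$. Hence

$$
R_0=8\zeta_2+\tau_V-8\int_0^\infty\frac{ds}s\left[\rho_V(s)-\theta(s-\mu^2)\right]\log\frac s{\mu^2}.\tag{26}
$$

With $v_t=\frac14-\frac23s_{\rm w}^2$, the complete term of this order is

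$$
\begin{aligned}
K_i^{(\alpha^2\alpha_s)}=C_Fa_s\Big\{&(I_i^W)^2a_2\Big[\tfrac94\kappa_0(\ell_W)+\tfrac34R_2(M_W;\rho_{tb})\Big]\\
&+(I_i^Z)^2a_Z\Big[\left(\tfrac94-\tfrac92s_{\rm w}^2+5s_{\rm w}^4\right)\kappa_0(\ell_Z)\\
&\qquad\qquad\quad+3v_t^2R_2(M_Z;\rho_V)+\tfrac3{16}R_2(M_Z;\rho_A)\Big]\\
&+2I_i^ZI_i^\gamma\sqrt{a_ea_Z}\Big[\left(\tfrac94-5s_{\rm w}^2\right)\kappa_0(\ell_Z)+2v_tR_1(M_Z;\rho_V)\Big]\\
&+\tfrac43(I_i^\gamma)^2a_eR_0\Big\}.
\end{aligned}\tag{27}
$$

For leptons, electroweak gauge bosons and the Higgs boson, this is the entire $\alpha_s$-dependence of $K_i$ at three loops.

### 3.3 Corrections of order $\alpha\alpha_s^2$

A line with color Casimir $C_i$ also receives electroweak corrections through the gluon self-energy. In a loop of massless quarks, photon exchange is scaleless and Goldstone and Higgs bosons do not couple. The parity-odd part of the trace vanishes in a two-point function. Exchange of a $W$ or $Z$ therefore gives $\lambda$, weighted with the squared coupling averaged over chiralities.

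Each of $u,d,c,s$ has weight $a_2/4$ for $W$ exchange, and all five light flavors contribute to $Z$ exchange. With $T_F=\frac12$,

$$
K_i^{(\alpha\alpha_s^2)}=C_iT_Fa_s^2\Big[a_2\,\lambda(\ell_W)+a_Z\left(\tfrac58-\tfrac76s_{\rm w}^2+\tfrac{11}9s_{\rm w}^4\right)\lambda(\ell_Z)+k_t\Big].\tag{28}
$$

The term $k_t$ collects the loops that contain a top quark. Let $a_sT_FP_t(t)$ be their contribution to the renormalized two-loop gluon polarization function. Its massless limit is $P_t^0=w_VP_V+w_SP_S$, where

$$
w_V=\tfrac12a_2+a_Z\left(v_t^2+\tfrac1{16}\right)+\tfrac49a_e,\qquad w_S=\frac{2y_t^2}{16\pi^2},
$$

and $m_t=y_tv/\sqrt2$. The Higgs boson and the neutral Goldstone boson each supply a quarter of $w_S$, and the charged Goldstone boson supplies the rest. Eq. (5) gives

$$
k_t=w_V\tau_V+w_S\tau_S-2\int_0^\infty\frac{dt}t\Big[P_t(t)-\theta(t-\mu^2)P_t^0(t)-\theta(\mu^2-t)P_t(0)\Big].\tag{29}
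$$

This integral can be reduced to Martin's three-loop effective potential, which is known for arbitrary masses [20]. The top mass is then the running mass of that reference.

Let $V(x)$ be the sum of the vacuum diagrams obtained by closing $P_t$ with one gluon of fixed color and squared mass $x$:

$$
V(x)=\frac{3a_sT_F}{32\pi^2}\int dt\,\frac{t^2P_t(t)}{t+x}.
$$

The remaining counterterms form a quadratic polynomial in $x$, whose $x^2$ coefficient does not depend on the other masses. Let $\delta$ denote the difference from the value with those masses set to zero. The polynomial then drops out of

$$
a_sT_F\int_0^\infty\frac{t\,dt}{(t+x)^2}\,\delta P_t(t)=\frac{32\pi^2}3\,\frac{\delta V(0)-\delta V(x)+x\,\delta V'(x)}{x^2}.
$$

The integral in Eq. (29) is the limit $x\to0$ of the integral on the left plus the elementary term $\int_0^{\mu^2}dt\,t\,[P_t^0(t)-P_t(0)]/(t+x)^2$. We have not carried out this substitution, so $k_t$ is reduced to known functions but not evaluated.

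## 4 Discussion

The results pass several checks.

- At two loops, Eqs. (19) and (20) give the linear term $-\frac{71}6ba^2L$ in $\log F$. Changing to the on-shell mass adds $\frac{10}3ba^2L$. The sum, $-\frac{34}3n_fa^2L$, agrees with the direct calculation in Ref. [5].
- Eq. (23) with $n=2$ reproduces the whole $b^2$ line of Eq. (21), including $\frac{65}2+12\zeta_2$. This route uses neither dimensional regularization nor the input in Eq. (20).
- The constant $\tau_V$ agrees, after normalization, with the $C_Fn_f$ term of the three-loop rapidity anomalous dimension of massless QCD [21].
- Including the running of the one-loop term, Eq. (16) gives $\kappa_0'+8\ell=32\zeta_3-\frac{110}3$. This is half the corresponding cusp coefficient, as Eq. (2) requires.
- For $x\to\infty$, the triple pole at $u=0$ in Eq. (15) turns $\kappa$ into $\lambda$ plus the one-loop exponent of the light boson with its decoupled coupling and mass.

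We know of no independent calculation of $\Phi(1)$ with which to compare.

Numerically, $\kappa_0(0)\approx-18.6$ and $\lambda(0)\approx22.0$. The coefficient of $a^3L$ in Eq. (21) is approximately $-30.4-90.2\,n_f+92.9\,n_f^2$.

For an estimate in the SM we take $a_2=2.7\times10^{-3}$, $a_s=9.4\times10^{-3}$ and $\mu=M_W$. The massless-quark $W$ term in Eq. (27) is then $-1.9\times10^{-6}$ for a left-handed lepton. The $W$ term in Eq. (28) is $3.5\times10^{-6}$ for a quark. At 2 TeV these terms change a cross section by one or two parts in $10^5$ per line. They are far smaller than the scale uncertainty of up to 0.6% per line that was removed in Ref. [2], and can be neglected in collider predictions.

## 5 Conclusions

We have extended the rapidity exponent of massive gauge bosons to three loops. In the Abelian theory the result is complete. It determines all three-loop logarithms of the form factor and completes its N³LL resummation.

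In the SM all mixed QCD–electroweak three-loop terms of $K_i$ come from the exchange of a single dressed boson. At order $\alpha^2\alpha_s$ they are given with exact $W$, $Z$ and top masses. At order $\alpha\alpha_s^2$ the light quark terms are in closed form, and the top quark term is reduced to known vacuum integrals.

This does not yet amount to an N³LL resummation in the SM. In particular, the terms of order $\alpha^3$ involve non-Abelian vertices of massive bosons attached to the Wilson lines, and Eq. (5) does not describe those diagrams.

## References

[1] V. S. Fadin, L. N. Lipatov, A. D. Martin, M. Melles, Phys. Rev. D61 (2000) 094002.

[2] M. Melles, hep-ph/0102097.

[3] J. H. Kühn, S. Moch, A. A. Penin, V. A. Smirnov, Nucl. Phys. B616 (2001) 286.

[4] A. Denner, B. Jantzen, S. Pozzorini, hep-ph/0608326; J. M. Lindert, L. Mai, arXiv:2604.14320.

[5] B. Feucht, J. H. Kühn, S. Moch, hep-ph/0303016.

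[6] B. Feucht, J. H. Kühn, A. A. Penin, V. A. Smirnov, hep-ph/0404082.

[7] B. Jantzen, J. H. Kühn, A. A. Penin, V. A. Smirnov, hep-ph/0504111; B. Jantzen, V. A. Smirnov, hep-ph/0603133.

[8] J. Chiu, F. Golf, R. Kelley, A. V. Manohar, arXiv:0712.0396.

[9] J. Chiu, A. Fuhrer, R. Kelley, A. V. Manohar, arXiv:0909.0012 and arXiv:0909.0947.

[10] M. Stadlbauer, T. Theil, arXiv:2409.15422.

[11] J. C. Collins, hep-ph/0312336; G. P. Korchemsky, Phys. Lett. B220 (1989) 629.

[12] M. Beneke, V. M. Braun, Nucl. Phys. B454 (1995) 253.

[13] S. Gritschacher, A. H. Hoang, I. Jemos, P. Pietrulewicz, arXiv:1309.6251; P. Pietrulewicz, D. Samitz, A. Spiering, F. J. Tackmann, arXiv:1703.09702.

[14] M. Beneke, Nucl. Phys. B405 (1993) 424; D. J. Broadhurst, Z. Phys. C58 (1993) 339.

[15] P. Ball, M. Beneke, V. M. Braun, hep-ph/9502300.

[16] A. Grozin, hep-ph/0508242.

[17] S. Moch, J. A. M. Vermaseren, A. Vogt, hep-ph/0507039; T. Becher, M. Neubert, B. D. Pecjak, hep-ph/0607228.

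[18] J. M. Henn, G. P. Korchemsky, B. Mistlberger, arXiv:1911.10174; A. von Manteuffel, E. Panzer, R. M. Schabinger, arXiv:2002.04617.

[19] B. A. Kniehl, Nucl. Phys. B347 (1990) 86; A. Djouadi, P. Gambino, hep-ph/9309298.

[20] S. P. Martin, arXiv:1709.02397.

[21] Y. Li, H. X. Zhu, arXiv:1604.01404.
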